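\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand\cA{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\rt{{\rm t}}
\newcommand\Adm{{\rm Adm}}
\newcommand\GSp{{\rm GSp}}
\newcommand\ls{\lambda^\sharp}

\title{Alcoves, $p$-rank and liftings of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Kottwitz--Rapoport stratum of a polarized chain of $p$-isogenies
determines its $p$-rank. We show that it determines exactly which group
schemes occur as the kernels in a lifting of the chain to characteristic
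zero: their degrees fill the relative interior of an explicit polytope. We
also find the degrees that occur over each discrete valuation ring. Both
results hold for the local models of split groups. In particular, a chain of
dimension $n$ and $p$-rank $r$ lifts as soon as the ramification index is at
least $n-r+1$, and this bound is optimal.
\end{abstract}

\section*{Introduction}

In \cite{NG}, Ng\^o and Genestier compared two stratifications of the special
fibre of the Siegel space $\cA$ with Iwahori level at $p$, which classifies
polarized chains $A_0\to\cdots\to A_n$ of isogenies of degree $p$. They proved
that the $p$-rank is constant on the Kottwitz--Rapoport stratum $\cA_w$ of
each admissible alcove $w$, and they computed it. Their proof reads off from
$w$ whether the kernel $H_i$ of the $i$-th isogeny is $\ZZ/p\ZZ$, $\mu_p$ or
$\alpha_p$. Hartwig \cite{Hartwig} extended the formula to other varieties of
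PEL type, and Hamacher \cite{Hamacher} used it to find the dimensions of the
$p$-rank strata.

Over a strictly henselian valuation ring of rank one and mixed
characteristic, a group scheme of order $p$ is classified by its degree, a
number between $0$ and $1$ \cite{TO,Fargues}. A lifting of a point of $\cA_w$
thus gives a point of the cube $[0,1]^n$, and the theorem of Ng\^o and
Genestier specifies the open face that contains it. In this form it was
recently generalized by Pappas and Rapoport \cite[Theorem 4.1.7]{PR}, with the
cube replaced by a coweight polytope. The fibres of their face map were
described by Yu \cite{Yu}.

Here we determine the set of degrees itself. Over an algebraically closed
valued field, it is \emph{the relative interior of the polytope}
$$P_w={\rm conv}\{\lambda\in W\mu : w\le \rt_\lambda\},$$
intersected with the value group (Theorem \ref{main}). This can be much
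smaller than the face: there is a stratum of $p$-rank $0$ for which it lies in
the simplex $\xi_1+\cdots+\xi_n<1$. The result holds for split groups, all
minuscule coweights and all parahoric levels, under the usual assumption
$p\nmid|\pi_1(G_{\rm der})|$; ramified groups are not treated. In the Siegel
case $P_w$ is given by explicit inequalities, and one recovers the $p$-rank by
counting the coordinates that are identically $0$ or $1$ on it.

Over a discrete valuation ring there are further constraints, and we determine
these too (Theorem \ref{dvr}). The answer depends only on the ramification
index $e$. It implies that \emph{every point of $\cA$ of $p$-rank $r$ lifts if
$e\ge n-r+1$, while some point of $p$-rank $r$ lifts for no smaller $e$}
(Theorem \ref{ram}).

Section 1 recalls known facts. Section 2 gives a normal form for liftings and
a way to modify them. Section 3 studies $P_w$ by means of a theorem of He and
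Lam. The theorems are proved in the last two sections. The inclusion of the
degrees in the polytope follows from the normality argument of Pappas and
Rapoport, so the main point is the construction of liftings. If one forgets
$w$, Theorem \ref{main} becomes a case of Kostant's convexity theorem for
buildings \cite{Hi}, and the chains of Theorem \ref{dvr} are akin to the Hecke
paths of \cite{KM}.

\section{Reminders on the local model}

Throughout, $O$ is a henselian valuation ring of rank one containing $\ZZ_p$,
whose residue field $k$ is algebraically closed of characteristic $p$. We
write $\fm$ for its maximal ideal, $C$ for its fraction field, $v$ for its
valuation, normalized by $v(p)=1$, and $\Gamma\subset\RR$ for its value group.
A \emph{lifting} of a $k$-point is an $O$-point that reduces to it.

Let $G$ be a split reductive group over $\ZZ_p$ with
$p\nmid|\pi_1(G_{\rm der})|$. Fix a split maximal torus and a Borel subgroup
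$T\subset B$, and let $U^-$ be the unipotent radical of the opposite Borel
subgroup. Let $W$ be the Weyl group, with representatives $\dot x$. Let
$I\subset G(k[[u]])$ be the inverse image of $B(k)$. An element
$w=\rt_\lambda x$ of $X_*(T)\rtimes W$ is represented by $\lambda(u)\dot x$
and defines a cell $X_w=IwI/I$. Fix a minuscule coweight $\mu$ and put
$$\Lambda(w)=\{\lambda\in W\mu: w\le \rt_\lambda\},\qquad
\Adm(\mu)=\{w:\Lambda(w)\neq\emptyset\}.$$
Every $w\in\Adm(\mu)$ can be written
$$w=\rt_\lambda x=x\,\rt_{\ls},\qquad \lambda\in W\mu,\quad x\in W,\quad
\ls=x^{-1}\lambda,$$
and we keep this notation throughout.

Let $\cG$ be the dilatation of $G_{\ZZ_p[u]}$ along $B$ in the fibre $u=0$.
Consider the ind-projective ind-scheme of $\cG$-torsors on the $u$-line
trivialized away from $u=p$. The local model $\cM$ of \cite{PZ} is the closure
in it of the flag variety $G_{\QQ_p}\cdot\mu(u-p)$.

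\begin{theorem}[Pappas--Zhu {\cite[Theorems 9.1, 9.3]{PZ}}]\label{PZ}
The scheme $\cM$ is normal. Its geometric special fibre is reduced, and is the
union of the $X_w$ for $w\in\Adm(\mu)$.
\end{theorem}

For $b\in B(C)$, let $\deg b\in X_*(T)\otimes\Gamma$ be the valuation of its
image in $T(C)$. An element $g\in G(O[u,(u-p)^{-1}])$ with $g(0)\in B(C)$
defines an $O$-point of the ind-scheme above.

\begin{lemma}\label{points}
The $O$-points of $\cM$ are those defined by the elements
$g=g_1\mu(u-p)g_2$ with $g_1,g_2\in G(O)$ and $g(0)\in B(C)$.
\end{lemma}

\begin{proof}
Such a point lies generically in the flag variety, hence lies in $\cM$.
Conversely, a point of $\cM(O)$ is determined by its generic point, which can
be written $g_1\cdot\mu(u-p)$ with $g_1\in G(O)$. The Iwasawa decomposition
$G(C)=B(C)G(O)$ provides $g_2$.
\end{proof}

Restriction to $u=0$ gives a $T$-torsor on $\cM$, trivialized on the generic
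fibre. Each character $\chi$ of $T$ therefore gives a Cartier divisor $D_\chi$
supported in the special fibre. At the $O$-point defined by $g$, a local
equation of $D_\chi$ has valuation $\langle\chi,\deg g(0)\rangle$. We call
$\deg g(0)$ the \emph{degree} of the point. Testing on the points
$\lambda(u-p)$ and using Theorem \ref{PZ}, we get
\begin{equation}\label{div}
D_\chi=\sum_{\lambda\in W\mu}\langle\chi,\lambda\rangle\,\overline{X}_{\rt_\lambda}.
\end{equation}
This is a case of the divisor theorem of \cite[\S1.3]{PR}. The Iwahori group
scheme is smooth with connected fibres, so it preserves these divisors. Hence
the set of degrees of the liftings of a point of $X_w(k)$ depends only on $w$
and $O$.

Now let $G=\GSp(2n)$ and $\mu=(1^n,0^n)$. Write $i'=2n+1-i$. The symplectic
form pairs $e_i$ with $e_{i'}$, and $B$ is lower triangular. The affine span
of $W\mu$ is given by $\xi_i+\xi_{i'}=1$, and we identify it with $\RR^n$ by
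the first $n$ coordinates. Define $e_i$ for all $i\in\ZZ$ by $e_{i+2n}=ue_i$.
Let $\cV_i$ be the $\ZZ_p[u]$-module with basis $e_{i+1},\ldots,e_{i+2n}$, and
put $V_i=\cV_i/(u-p)\cV_i$. By G\"ortz's flatness theorem \cite{Goertz}, the
rule $L_i=g\cV_i/(u-p)\cV_i$ identifies $\cM$ with the local model of
\cite{NG}, which classifies periodic self-dual chains of direct summands
$L_i\subset V_i$ of rank $n$.

Let $\cA$ be the moduli scheme of \cite{deJong,NG}. It classifies chains
$A=(A_0\to\cdots\to A_n)$ of isogenies of degree $p$ between abelian schemes
of dimension $n$. The two ends carry principal polarizations, that of $A_n$
pulling back to $p$ times that of $A_0$, and there is a sufficiently fine
level structure prime to $p$.

\begin{theorem}[de Jong \cite{deJong}, Rapoport--Zink \cite{RZ}]\label{diagram}
The isomorphisms of polarized chains ${\rm H}^1_{\rm dR}(A_\bullet)\simeq
V_\bullet$ form a torsor $\cW\to\cA$ under the smooth group ${\rm Aut}(V)$.
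The Hodge filtration defines a smooth equivariant morphism $\cW\to\cM$.
\end{theorem}

The orbits $X_w$ thus define the strata $\cA_w$, which are nonempty by
\cite[Proposition 1.3.2]{Gen}. The degree of a finite flat group scheme $H$
over $O$ is the valuation of the Fitting ideal of $\omega_H$. For
$A\in\cA(O)$ let $H_i=\ker(A_{i-1}\to A_i)$ and put
$$\deg A=(\deg H_1^\vee,\ldots,\deg H_n^\vee)\in[0,1]^n.$$
The $i$-th coordinate equals $1-\deg H_i$ and determines $H_i$ up to
isomorphism \cite{TO}. It is $1$ exactly when $H_i$ is \'etale, and $0$
exactly when $H_i$ is multiplicative.

\begin{lemma}\label{transfer}
The liftings of a point of $\cA_w(k)$ and those of a point of $X_w(k)$ have
the same set of degrees.
\end{lemma}

\begin{proof}
By Theorem \ref{diagram} and Hensel's lemma, it suffices to compare the two
degrees of a point of $\cW(O)$. The $i$-th diagonal entry of $g(0)$ is the map
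$g\cV_{i-1}/g\cV_i\to\cV_{i-1}/\cV_i$ of free $O$-modules of rank one. It has
the same cokernel as $V_i/L_i\to V_{i-1}/L_{i-1}$, which is the map
${\rm Lie}\,A_i^\vee\to{\rm Lie}\,A_{i-1}^\vee$. The transpose of the latter
has cokernel $\omega_{H_i^\vee}$.
\end{proof}

\section{Standard triples}

We return to a general $G$. For $\lambda\in W\mu$, let $Z_\lambda$ be the
centralizer of $\lambda$, and let $U_\lambda^\pm$ be the product of the root
groups with $\langle\alpha,\lambda\rangle=\pm1$. Then
$Q_\lambda^\pm=Z_\lambda U_\lambda^\pm$ are opposite parabolic subgroups. We
write $q\mapsto q_0$ for their projections to $Z_\lambda$. The group
$B_\lambda=(B\cap Z_\lambda)U_\lambda^+$ is a Borel subgroup.

A \emph{triple} $(g_1,\lambda,g_2)$ consists of two points of $G$ and an
element of $W\mu$. The \emph{type} of a triple over $k$ is the element $w$
such that $g_1\lambda(u)g_2\in IwI$. For $0\ne s\in\fm$, an
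\emph{$s$-triple} is a triple over $O$ whose product $b=g_1\lambda(s)g_2$ lies
in $B(C)$. Its degree is $\deg b$, and its type is that of its reduction. By
Lemma \ref{points}, our problem is to find the degrees of the $(-p)$-triples
of type $w$. Letting $s$ vary will allow us to argue by induction.

The following \emph{moves} replace an $s$-triple $(g_1,\lambda,g_2)$ by
another of the same degree:
$$\begin{array}{ll}
(b_1g_1,\ \lambda,\ g_2b_2), & b_1,b_2\in B(O),\\[2pt]
(g_1y^{-1},\ y\lambda,\ yg_2), & y\in N_G(T)(O),\\[2pt]
(g_1\lambda(s)q\lambda(s)^{-1},\ \lambda,\ q^{-1}g_2), & q\in Q_\lambda^+(O),\\[2pt]
(g_1q^{-1},\ \lambda,\ \lambda(s)^{-1}q\lambda(s)g_2), & q\in Q_\lambda^-(O).
\end{array}$$
Modulo $\fm$, the two conjugates of $q$ become $q_0$. This defines moves on
triples over $k$, and each of these lifts to a move over $O$.

\begin{lemma}\label{moves}
Two triples over $k$ are related by a sequence of moves if and only if they
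have the same type. If $g_2\in B_\lambda\dot xB$, then $(1,\lambda,g_2)$ has
type $\rt_\lambda x$.
\end{lemma}

\begin{proof}
The last two moves multiply $g_1\lambda(u)g_2$, on the left or on the right,
by an element congruent to $1$ modulo $u$. So all moves preserve the type.
Since $G=BWQ_\lambda^-$, every triple can be moved to one of the form
$(1,\lambda,g_2)$, possibly with a different $\lambda$. For $q\in B_\lambda$
we have $q_0\in B$, so we can then move $g_2$ freely in $B_\lambda g_2B$ while
keeping the first entry equal to $1$. By the Bruhat decomposition we reach
some $(1,\lambda,\dot x)$. Its type $\rt_\lambda x$ determines $\lambda$ and
$x$.
\end{proof}

Let $w=\rt_\lambda x$ with $\lambda\in W\mu$. An $s$-triple is
\emph{$w$-standard} if it has the form
$$(h,\lambda,m\dot x),\qquad h\in U^-(O),\quad m\in U_\lambda^-(O).$$

\begin{proposition}\label{standard}
Every $s$-triple of type $w'\ge w$ can be moved to a $w$-standard one.
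Moreover, if $\bar m\in U_\lambda^-(k)$, every $s$-triple of the same type as
$(1,\lambda,\bar m\dot x)$ can be moved to a $w$-standard one that reduces to
$(1,\lambda,\bar m\dot x)$.
\end{proposition}

\begin{proof}
Let $\Omega\subset G_k\times G_k$ be the set of pairs $(g_1,g_2)$ such that
$$g_2=qm\dot x\ \text{ with }q\in Q_\lambda^+,\ m\in U_\lambda^-,
\qquad\text{and}\qquad g_1q_0\in BU^-.$$
It is open and contains the pairs $(1,\bar m\dot x)$. Suppose that an
$s$-triple $(g_1,\lambda,g_2)$ reduces into $\Omega$. As $O$ is local, we have
$g_2=qm\dot x$ over $O$. After the third move the last entry is $m\dot x$ and
the first lies in $B(O)U^-(O)$. The first move then makes the triple standard.
If the reduction was $(1,\lambda,\bar m\dot x)$, both moves are trivial modulo
$\fm$. Together with Lemma \ref{moves}, this proves the second assertion.

The variety $Y=G(k[[u]])\lambda(u)G(k[[u]])/I$ is a $G/B$-bundle over
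$G/Q_\lambda^-$. The map $(g_1,g_2)\mapsto g_1\lambda(u)g_2I$ from
$G_k\times G_k$ to $Y$ is smooth. The image of $\Omega$ is therefore an open
neighbourhood of $w$ in $Y$, and it meets $X_{w'}$. By Lemma \ref{moves}, an
$s$-triple of type $w'$ can be moved so as to reduce into $\Omega$.
\end{proof}

\begin{lemma}\label{stretch}
Let $a\in X_*(T)$ and an integer $N\ge1$ satisfy
$0\le\langle\alpha,a\rangle\le N$ for all roots $\alpha$ of $U^-$, and put
$c=a-N\lambda$. Let $(h,\lambda,m\dot x)$ be a $w$-standard $s$-triple of
degree $d$, and let $0\neq z\in\fm$. Then
$$\bigl(a(z)ha(z)^{-1},\ \lambda,\ c(z)mc(z)^{-1}\dot x\bigr)$$
is a $w$-standard $z^Ns$-triple of degree $d+v(z)(N\ls+a-x^{-1}a)$. It reduces
to $(1,\lambda,\dot x)$ if all the inequalities are strict, and to
$(\bar h,\lambda,\dot x)$ if $a=0$.
\end{lemma}

\begin{proof}
For a root $\alpha$ of $U_\lambda^-$ we have
$\langle\alpha,c\rangle=\langle\alpha,a\rangle+N\ge0$. This gives the
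integrality and the two reductions. If $b$ is the product of the old triple,
the product of the new one is $a(z)\,b\,(x^{-1}c)(z)^{-1}$.
\end{proof}

\section{The polytope of an alcove}

For $w\in\Adm(\mu)$, let $P_w\subset X_*(T)\otimes\RR$ be the convex hull of
$\Lambda(w)$, and let $P_w^\circ$ be its relative interior. To study it we use
the complex flag variety $F=G/Q_\mu^-$. Identify its $T$-fixed points with
$W\mu$, and let $F_\nu$ be the $T$-stable open cell centred at $\nu$.

\begin{theorem}[He--Lam {\cite[Theorem 2.2]{HL}}]\label{HL}
There is a partition of $F$ into irreducible $T$-stable locally closed subsets
$\Pi_w$, $w\in\Adm(\mu)$, such that
$$\overline\Pi_w=\bigcup_{w'\ge w}\Pi_{w'},\qquad \Pi_{\rt_\nu}=\{\nu\},
\qquad \Pi_w\subset F_{\ls}.$$
\end{theorem}

The $\Pi_w$ are the open projected Richardson varieties \cite{KLS}, and He and
Lam identify their closure order. They attach to the intersection of a
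Schubert cell $y_1$ and an opposite cell $y_2$ the element
$w=y_2\rt_\nu y_1^{-1}$, for a fixed $\nu\in W\mu$. The projection of this
intersection lies in $F_{y_1\nu}$, and $\ls=y_1\nu$, which gives the last
inclusion.

The next lemma is close to the description of the faces of Bruhat interval
polytopes by Tsukerman and Williams \cite{TW}.

\begin{lemma}\label{face}
We have $\ls\in\Lambda(w)$. Every face of $P_w$ that does not contain $\ls$ is
contained in $P_{w'}$ for some admissible $w'>w$.
\end{lemma}

\begin{proof}
For $y\in F$, the set $\Lambda(y)$ of fixed points in $\overline{Ty}$ consists
of the $\nu$ with $y\in F_\nu$. For each face $E$ of its convex hull there is
$y_0\in\overline{Ty}$ with $\Lambda(y_0)=\Lambda(y)\cap E$; see \cite{GS} for
these two facts. The variety $\overline\Pi_w$ is irreducible and its set of
fixed points is $\Lambda(w)$. So a general $y\in\Pi_w$ has
$\Lambda(y)=\Lambda(w)$, and this set contains $\ls$.

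Let $E$ be a face not containing $\ls$. The corresponding point $y_0$ lies in
$\Pi_{w'}$ for some $w'\ge w$, and $\Lambda(y_0)\subset\Lambda(w')$ gives
$E\subset P_{w'}$. As $y_0\notin F_{\ls}$, we have $w'\ne w$.
\end{proof}

For $G=\GSp(2n)$, view $w$ as a permutation of $\ZZ$ by $we_i=\pm e_{w(i)}$.
Then $w(i)=x(i)+2n\ls_i$ for $1\le i\le 2n$. By Kottwitz and Rapoport
\cite{KR}, the set $\Adm(\mu)$ consists of the permutations with
\begin{equation}\label{adm}
w(i+2n)=w(i)+2n,\quad w(i')=4n+1-w(i),\quad i\le w(i)\le i+2n.
\end{equation}
For $i<j\le i+2n$ put
$$\rho_{ij}(w)=\#\{l\le i: i<w(l)\le j\}.$$
At the point $w$ of $\cM$, the space $V_i/L_i$ has as a basis the $n$ vectors
$e_{w(l)}$ with $l\le i<w(l)$. So $\rho_{ij}(w)$ is the corank of
$V_j/L_j\to V_i/L_i$. We extend any $\xi\in\RR^n$ to a sequence of period $2n$
with $\xi_{i'}=1-\xi_i$.

\begin{proposition}\label{ineq}
For $G=\GSp(2n)$, the polytope $P_w$ is defined by
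\begin{equation}\label{rho}
\xi_{i+1}+\cdots+\xi_j\le\rho_{ij}(w)\qquad(i<j\le i+2n).
\end{equation}
\end{proposition}

\begin{proof}
The Bruhat order is induced by that of ${\rm GL}(2n)$ \cite{KR}. So, by
\cite[Theorem 8.3.7]{BB}, we have $w\le w'$ if and only if each number
$\#\{l\le i:w(l)>j\}$ is at most its counterpart for $w'$. For admissible $w$
this number is $n-\rho_{ij}(w)$ if $i<j\le i+2n$, and is independent of $w$
otherwise. Moreover $\rho_{ij}(\rt_\nu)=\nu_{i+1}+\cdots+\nu_j$. The
inequalities (\ref{rho}) with $j=i+1$ force $\xi\in[0,1]^n$. Hence the integer
solutions of (\ref{rho}) are exactly the elements of $\Lambda(w)$.

It remains to see that the polytope (\ref{rho}) has integer vertices. Define
$\eta_i$ by $\eta_0=0$ and $\eta_i-\eta_{i-1}=\xi_i$. Then
$\eta_{i+2n}=\eta_i+n$ and $\eta_{-i}=\eta_i-i$. Each inequality therefore
bounds a difference of two of $\eta_0,\ldots,\eta_n$ by an integer. Such a
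system is totally unimodular.
\end{proof}

\section{Alcoves and degrees}

\begin{theorem}\label{main}
Let $w\in\Adm(\mu)$ and $y\in X_w(k)$. The degree of every lifting of $y$ lies
in $P_w^\circ$. If $C$ is algebraically closed, every point of
$P_w^\circ\cap(X_*(T)\otimes\Gamma)$ is the degree of a lifting of $y$.
\end{theorem}

\begin{proof}
\emph{Step 1: the degrees lie in $P_w^\circ$.} Let $\ell=\chi+c$, with
$\chi\in X^*(T)$ and $c\in\ZZ$, be an affine function that is nonnegative on
$P_w$. The components of the special fibre through $y$ are indexed by
$\Lambda(w)$. By (\ref{div}) and normality, a local equation $f$ of
$D_\chi+c\,{\rm div}(p)$ is regular at $y$. It is a unit there if and only if
$\ell$ vanishes on $P_w$. At a lifting of degree $\xi$, the valuation of $f$
is $\ell(\xi)$. So $\ell(\xi)\ge0$, with equality if and only if $\ell$
vanishes on $P_w$. This says that $\xi\in P_w^\circ$.

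From now on $C$ is algebraically closed, so that $\Gamma$ is a $\QQ$-vector
space.

\smallskip
\emph{Step 2: let $0\ne s\in\fm$ and $d\in X_*(T)\otimes\Gamma$, and suppose
that $\xi=d/v(s)$ lies in $P_w$. Then there is an $s$-triple of degree $d$ and
of type $\ge w$.}

We use descending induction on $w$, for all $s$ at once. If $\xi=\ls$, take
$(1,\ls,1)$, whose type is $\ge w$ by Lemma \ref{face}. Suppose $\xi\neq\ls$.
Define $P_w$ inside its affine span by finitely many inequalities $\ell\ge0$
with integer coefficients, and put
$$\varepsilon=\min_{\ell(\ls)>0}\ \frac{v(s)\,\ell(\xi)}{\ell(\ls)}\ \in\Gamma.$$
As $P_w$ is bounded, one of these $\ell$ satisfies $\ell(\xi)<\ell(\ls)$.
Hence $0\le\varepsilon<v(s)$. The point
$$\xi'=\frac{d-\varepsilon\ls}{v(s)-\varepsilon}$$
lies on a face of $P_w$ that does not contain $\ls$. By Lemma \ref{face} it
lies in $P_{w'}$ for some $w'>w$. If $\varepsilon=0$, the induction hypothesis
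finishes the argument.

Otherwise choose $z\in\fm$ of valuation $\varepsilon$. By induction there is
an $s/z$-triple of degree $d-\varepsilon\ls$ and of type $\ge w'$. Make it
$w$-standard by Proposition \ref{standard}, and apply Lemma \ref{stretch} with
$(a,N)=(0,1)$. We get an $s$-triple of degree $d$ that reduces to
$(\bar h,\lambda,\dot x)$ with $\bar h\in U^-(k)$. Conjugating $\bar h$ by
$T(k)$ does not change the type, and $1$ lies in the closure of the set of
these conjugates. So the type is $\ge w$.

\smallskip
\emph{Step 3: we obtain the type $w$ itself.} Choose $(a,N)$ satisfying the
inequalities of Lemma \ref{stretch} strictly, and put
$\beta=\ls+(a-x^{-1}a)/N$. Let $\xi'\in P_w\cap(X_*(T)\otimes\Gamma)$ and let
$0<\varepsilon<1$ be rational. Choose $z$ with $Nv(z)=\varepsilon$ and put
$s=-p/z^N$. Step 2 and Proposition \ref{standard} give a $w$-standard
$s$-triple of degree $(1-\varepsilon)\xi'$. Lemma \ref{stretch} turns it into
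a $(-p)$-triple of type $w$ and of degree
$(1-\varepsilon)\xi'+\varepsilon\beta$.

Take first $\xi'=\ls$. By Step 1,
\begin{equation}\label{inner}
\ls+\frac{\varepsilon}{N}\,(a-x^{-1}a)\in P_w^\circ .
\end{equation}
In particular $\beta$ lies in the affine span of $P_w$. Now let $\xi$ be any
point of $P_w^\circ\cap(X_*(T)\otimes\Gamma)$. For small $\varepsilon$, the
point $\xi'=(\xi-\varepsilon\beta)/(1-\varepsilon)$ lies in $P_w$, and the
construction gives the degree $\xi$.
\end{proof}

\begin{corollary}\label{siegel}
Let $A\in\cA_w(k)$, and let $C$ be algebraically closed. Let
$J_1,\ldots,J_n$ be finite flat group schemes of order $p$ over $O$. Then $A$
has a lifting whose kernels are isomorphic to $J_1,\ldots,J_n$ if and only if
$(\deg J_i^\vee)_i$ lies in the relative interior of the polytope
{\rm(\ref{rho})}.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}, Lemma \ref{transfer} and Proposition \ref{ineq}.
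\end{proof}

Let us see how this contains the theorem of \cite{NG}. Let $r(w)$ be the
number of $i\in\{1,\ldots,n\}$ fixed by $x$.

\begin{corollary}\label{prank}
For $G=\GSp(2n)$ and $\xi\in P_w^\circ$, we have $\xi_i\in\{0,1\}$ if and only
if $x(i)=i$. Hence the $p$-rank on $\cA_w$ is $r(w)$.
\end{corollary}

\begin{proof}
The set $P_w^\circ$ lies in a single open face of the cube, so it suffices to
test one point. With $a=(-1,\ldots,-2n)$ and $N=2n$, the $i$-th coordinate of
(\ref{inner}) is $\ls_i+\varepsilon(x(i)-i)/2n$. This proves the first
assertion. The group $A_0[p]$ has a filtration whose quotients are the $H_i$
and their duals. So the $p$-rank is the number of $H_i$ that are \'etale or
multiplicative, and this can be read on a lifting.
\end{proof}

Finally, let $G$ be general again and let $K\supset I$ be a parahoric
subgroup, with Weyl group $W_K$ and local model $\cM_K$. Theorem \ref{PZ}
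holds for $\cM_K$, with strata indexed by the double cosets $W_KwW_K$. Let
$T_K$ be the largest torus quotient of the special fibre of the parahoric
group scheme, and let ${\rm pr}:X_*(T)\to X_*(T_K)$ be the projection. For
$\chi\in X^*(T_K)$, the divisor with multiplicity $\langle\chi,\nu\rangle$
along the component of $W_K\rt_\nu W_K$ is Cartier \cite[\S1.3]{PR}. As
before, these divisors define the degree of an $O$-point.

\begin{corollary}
Let $C$ be algebraically closed, and let $w\in\Adm(\mu)$ be minimal in
$W_KwW_K$. The degrees of the liftings of any $k$-point of the corresponding
stratum of $\cM_K$ are the points of $X_*(T_K)\otimes\Gamma$ in the relative
interior of ${\rm pr}(P_w)$.
\end{corollary}

\begin{proof}
The components through the point are those of the $\nu\in\Lambda(w)$, so
Step 1 gives one inclusion. The divisor of $\chi$ pulls back to $D_\chi$ under
$\cM\to\cM_K$, as one checks on the points $\nu(u-p)$. Thus $\cM\to\cM_K$ acts
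on degrees by ${\rm pr}$. The relative interior of ${\rm pr}(P_w)$ is
${\rm pr}(P_w^\circ)$. Since ${\rm pr}$ and $P_w$ are rational and $\Gamma$ is
a dense $\QQ$-subspace of $\RR$, each of its $\Gamma$-points comes from a
$\Gamma$-point of $P_w^\circ$. Theorem \ref{main} now gives the other
inclusion at one point of the stratum, and the parahoric group carries it to
the others.
\end{proof}

\section{$p$-rank and ramification}

In this section $O$ is a discrete valuation ring, with uniformizer $\pi$ and
ramification index $e=1/v(\pi)$. Fix $\lambda\in W\mu$. For $x,\tilde x\in W$
write
$$x\to\tilde x\quad\text{if}\quad U_\lambda^-\,\dot x\cap B_\lambda\tilde xB\ne\emptyset .$$
This relation can be computed in $W$. Indeed, write $B_\lambda=y_1By_1^{-1}$
and $(B\cap Z_\lambda)U_\lambda^-=y_2By_2^{-1}$ with $y_1,y_2\in W$. Then
$x\to\tilde x$ says that the Bruhat cell of $y_1^{-1}\tilde x$ occurs in the
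product of the cells of $y_1^{-1}y_2$ and $y_2^{-1}x$.

\begin{theorem}\label{dvr}
Let $w=\rt_\lambda x\in\Adm(\mu)$. The degrees of the liftings to $O$ of a
point of $X_w(k)$ are exactly the vectors
$$\frac1e\sum_{i=1}^e x_i^{-1}\lambda,\qquad\text{where}\quad
x=x_e\to x_{e-1}\to\cdots\to x_1=1.$$
\end{theorem}

\begin{proof}
Let $s$ have order $j\ge1$ in $O$. We show by induction on $j$ that, for every
$x\in W$, the degrees of the $s$-triples of type $w=\rt_\lambda x$ are the
vectors $v(\pi)\sum x_i^{-1}\lambda$ for the chains
$x=x_j\to\cdots\to x_1=1$.

Take such a triple, of degree $d$. By Proposition \ref{standard} we may assume
that it is $(h,\lambda,m\dot x)$ with $h\equiv m\equiv1$ modulo $\pi$.
Conjugation by $\lambda(\pi)$ divides the root coordinates of $m$ by $\pi$, so
$m_1=\lambda(\pi)m\lambda(\pi)^{-1}$ lies in $U_\lambda^-(O)$. The element
$$b_1=h\,\lambda(s/\pi)\,m_1\dot x=h\,\lambda(s)\,m\dot x\cdot\ls(\pi)^{-1}$$
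lies in $B(C)$ and has degree $d-v(\pi)\ls$.

If $j=1$, then $b_1\in B(O)$, and so $\bar m_1\dot x\in B(k)$. Since
$U_\lambda^-$ lies in a Borel subgroup containing $T$, the Bruhat
decomposition forces $x=1$. Then $d=v(\pi)\lambda$, and this degree is
attained by $(1,\lambda,1)$.

If $j>1$, then $(h,\lambda,m_1\dot x)$ is an $s/\pi$-triple reducing to
$(1,\lambda,\bar m_1\dot x)$. By Lemma \ref{moves} its type is
$\rt_\lambda\tilde x$ with $x\to\tilde x$. By induction, $d$ has the stated
form.

Conversely, suppose that $x\to\tilde x$, and take an $s/\pi$-triple of type
$\rt_\lambda\tilde x$ and degree $d_1$. By Lemma \ref{moves} and Proposition
\ref{standard}, it can be moved to a $w$-standard triple with $h\equiv1$.
Lemma \ref{stretch}, with $(a,N)=(0,1)$ and $z=\pi$, gives an $s$-triple of
type $w$ and degree $d_1+v(\pi)\ls$. This completes the induction, and we take
$s=-p$.
\end{proof}

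\begin{theorem}\label{ram}
Let $0\le r\le n$. If $e\ge n-r+1$, every point of $\cA(k)$ of $p$-rank $r$
lifts to $O$. There is a stratum $\cA_w$ of $p$-rank $r$ none of whose points
lifts to $O$ when $e\le n-r$.
\end{theorem}

\begin{proof}
We show, by induction on $n-r(w)$, that for $w\in\Adm(\mu)$ an $s$-triple of
type $w$ exists whenever $s$ has order at least $n-r(w)+1$. If $r(w)=n$, then
$x=1$ and we take $(1,\lambda,1)$.

Otherwise, let $i$ be the largest element of $\{1,\ldots,2n\}$ moved by $x$.
Put $j=x^{-1}(i)$ and $l=x(i)$, so that $j,l<i$. The operation
$$(g_1,\lambda,g_2)\mapsto(g_2^{-1},\ (1,\ldots,1)-\lambda,\ g_1^{-1})$$
takes $s$-triples to $s$-triples and exchanges the types $w$ and $uw^{-1}$.
The element $uw^{-1}$ satisfies (\ref{adm}) and has finite part $x^{-1}$, so
passing to it exchanges $j$ and $l$. We may therefore assume $l\le j$.

By (\ref{adm}) we have $w(j)=i$ and $w(i)=l+2n$, that is, $\lambda_i=0$ and
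$\lambda_l=1$. Let $\alpha$ be the root whose root group $U_\alpha$ adds
multiples of $e_i$ to $e_l$, and let $\sigma$ be its reflection. Then
$U_\alpha\subset U_\lambda^-$ and $U_{-\alpha}\subset B_\lambda$. The group
$x^{-1}U_{-\alpha}x$ adds multiples of $e_i$ to $e_j$, so it lies in $B$. A
nontrivial element of $U_\alpha(k)$ lies in $U_{-\alpha}T\sigma U_{-\alpha}$.
It follows that $x\to\sigma x$.

On $\{1,\ldots,2n\}$, the element $\tilde w=\rt_\lambda\sigma x$ differs from
$w$ only at $i,j,i',j'$. We have
$$\tilde w(i)=i,\qquad j\le\tilde w(j)=l+2n\le j+2n.$$
The inequalities (\ref{adm}) at $i'$ and $j'$ follow by symmetry. So
$\tilde w$ is admissible, and $r(\tilde w)\ge r(w)+1$. By induction there is
an $s/\pi$-triple of type $\tilde w$. The last paragraph of the preceding
proof turns it into an $s$-triple of type $w$. With $s=-p$, Lemma
\ref{transfer} and Corollary \ref{prank} give the first assertion.

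For the second, we may assume $f=n-r\ge1$. Define $w$ by (\ref{adm}) and
$$w(i)=i+1\ \ (1\le i<f),\qquad w(f)=2n,\qquad w(i)=i\ \ (f<i\le n).$$
Then $x$ is the cycle $(1,2,\ldots,f,1',2',\ldots,f')$, so $r(w)=r$. We have
$\rho_{0f}(w)=1$, and $\ls\in P_w$ is the origin of $\RR^n$. The inequality
$\xi_1+\cdots+\xi_f\le1$ is therefore strict on $P_w^\circ$. By Corollary
\ref{prank}, the degree $\xi$ of a lifting to $O$ has $\xi_i\ge1/e$ for
$1\le i\le f$. Hence $e>f$.
\end{proof}

One might hope that every point of $P_w^\circ\cap\frac1e\ZZ^n$ is the degree
of a lifting to $O$. This is false, so Theorem \ref{dvr} cannot be replaced by
that simpler statement. Take $n=3$ and $(w(1),w(2),w(3))=(3,5,6)$. Then
$\rho_{03}(w)=2$ and $\rho_{36}(w)=3$, and $P_w$ is the part of the cube where
$\xi_1+\xi_2+\xi_3\le2$. Its interior contains $(\frac12,\frac12,\frac12)$.
For a lifting of this degree with $e=2$, the map $V_3/L_3\to V_0/L_0$ would
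have elementary divisors $1,\pi,p$. The map $V_6/L_6\to V_3/L_3$ is $p$ times
its inverse, so it would have corank $2$ modulo $\pi$. This contradicts
$\rho_{36}(w)=3$.

\end{document}
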